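# The exact cost of delay in nonlinear filtering of a data stream

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projective filters clean a time series in real time with a delay of $m-1$ samples, but come with no guarantee of accuracy. We give a filter with the same delay that needs no model of the dynamics and a constant number of operations per sample. In the long run it has the least possible error for every bounded stationary signal in white Gaussian noise. We then determine how large this error can be. For a signal of information dimension $D<m$ and entropy $h$, the remaining fraction of the noise power, averaged over weak noise levels on a logarithmic scale, is at most $(D/m)(1-e^{-2mh/D})$. No filter can guarantee less. For smooth hyperbolic dynamics, $D$ can be replaced by the unstable dimension, and the errors at all delays add up to exactly this dimension.

PACS: 05.45.Tp

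---

The delay vectors of a deterministic signal occupy a small part of phase space, whereas measurement noise spreads in all directions. Projective noise reduction exploits this difference by moving each $m$-dimensional vector towards a $Q$-dimensional manifold fitted to the data. Schreiber and Richter [1] showed that this can be done while the data arrive. They used only past neighbours and stored the local projections in a data base of representative points. Their filter releases each cleaned value after a delay of $m-1$ samples. Even a perfect projection, however, retains the noise along the manifold, which is a fraction $Q/m$ of the total. Averaging over overlapping windows removes a further amount that depends on the signal.

Background can be found in Ref. [2] and the underlying projection scheme in Ref. [3]. Lalley [4] proved that orbits of hyperbolic systems cannot in general be recovered exactly from Gaussian noise, even off line. More recently, Wang et al. [5] have learned landmarks and tangent spaces on line from independent samples, and have obtained an error of order $\sigma\sqrt Q$ per vector at noise amplitude $\sigma$. The manifold itself can be fitted to order $\sigma^2$ [6], but this does not reduce the error along it. Without a signal model, one can match the best sliding window rule off line [7] and the best linear filter causally [8]. Two general bounds on the optimal error are known. One involves the dimension alone and follows from the work of Wu and Verdú [9]. The other involves the entropy alone and follows from Stam's inequality [10]. Venkat et al. [11] showed, in continuous time, that the information rate does not determine the error at a finite delay.

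These results leave open how much noise a real time filter can be guaranteed to remove when the dynamics is unknown and the attractor may be a fractal. This article gives the exact answer in terms of the delay, the dimension and the entropy, together with a filter that achieves it.

We observe $s_t=x_t+\sigma z_t$, where $|x_t|\le B$ and the $z_t$ are independent standard normal variables, independent of the signal. The filter knows $\sigma$ and $B$. It has delay $L$ if its output $\hat x_t$ uses no data later than $s_{t+L}$. We call $r=\log\sigma^{-2}$ the *level* of an observation. For a stationary signal, no filter with delay $L$ can leave a smaller fraction of the noise power than

$$e_L(r)=\sigma^{-2}\,E\,\mathrm{Var}(x_0\mid s_t,\ t\le L). \tag{1}$$

This number lies in $[0,1]$ and does not increase with $L$. For fractal signals it can oscillate with $r$ [9], so we use the average $\langle\cdot\rangle_R=R^{-1}\int_0^R\cdot\;dr$. Let $[x_1^n]_a$ denote $(x_1,\dots,x_n)$ rounded to a grid of spacing $a$. With $H$ the Shannon entropy in natural units, the entropy and the dimension of the signal are

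$$h=\sup_{a>0}\lim_{n\to\infty}\frac{H([x_1^n]_a)}{n},\qquad D=\sup_n\ \limsup_{a\to0}\frac{H([x_1^n]_a)}{\log(1/a)}. \tag{2}$$

For a Lipschitz observable of a Lipschitz map, they are at most the Kolmogorov–Sinai entropy and the upper information dimension of the invariant measure.

We prove three results. The first combines known ingredients and supplies the filter. The second and third, which are the main ones, quantify its performance.

**(I)** *For every $m\ge1$ there is a filter with delay $m-1$, a constant number of operations per sample and $N^{o(1)}$ stored numbers after $N$ samples, such that for every stationary signal*

$$\lim_{N\to\infty}\frac1N\sum_{t=1}^N E(\hat x_t-x_t)^2=\sigma^2e_{m-1}(r). \tag{3}$$

**(II)** *For every stationary signal with $D<\infty$ and every $m\ge1$,*

$$\limsup_{R\to\infty}\,\langle e_0+\dots+e_{m-1}\rangle_R\le D\,\bigl(1-e^{-2mh/D}\bigr), \tag{4}$$

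*and consequently*

$$\limsup_{R\to\infty}\,\langle e_{m-1}\rangle_R\le\frac Dm\,\bigl(1-e^{-2mh/D}\bigr). \tag{5}$$

*The right-hand sides are read as zero if $D=0$. For all $0<D<m$ and $0<h<\infty$ there is a deterministic signal with equality in (5).*

**(III)** *Let $F$ be a $C^2$ diffeomorphism of a compact manifold and $\mu$ an ergodic measure without zero Lyapunov exponents. Let $x_t=g(F^t\xi)$, with $\xi$ distributed according to $\mu$ and $g$ Lipschitz. Suppose that, for some $k$, the map $\xi\mapsto(x_0,\dots,x_{k-1})$ has a Lipschitz inverse on the support of $\mu$. Then (4) and (5) hold with $D$ replaced by the dimension $D_u$ of $\mu$ along unstable manifolds. Moreover,*

$$\lim_{m\to\infty}\liminf_{R\to\infty}\Bigl\langle\sum_{L<m}e_L\Bigr\rangle_R=\lim_{m\to\infty}\limsup_{R\to\infty}\Bigl\langle\sum_{L<m}e_L\Bigr\rangle_R=D_u. \tag{6}$$

The condition on the delay map holds for any embedding in the sense of Takens [12].

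We begin with the filter. It averages over earlier visits to the same cell of phase space, in the spirit of Ref. [13]. A plain average would be biased, because the same noise that selects the cell also enters the average. We avoid this by a device known as recorruption or data fission [14]. Draw independent standard normal numbers $\zeta_t$, fix $\epsilon>0$, and put

$$v_t=s_t+\epsilon\sigma\zeta_t,\qquad w_t=s_t-\sigma\zeta_t/\epsilon. \tag{7}$$

The noise terms in $v_t$ and $w_t$ are jointly Gaussian and uncorrelated. Given the signal, the entire sequences $v$ and $w$ are therefore independent. The variance of $w_t$ about $x_t$ is $\tau^2=\sigma^2(1+\epsilon^{-2})$.

Round $v_t$ to the nearest point $\tilde v_t$ of the grid $a\mathbb Z\cap[-\Lambda,\Lambda]$. For a window length $n\ge m$, the *key* of time $t$ is ${\bf k}_t=(\tilde v_{t+m-n},\dots,\tilde v_{t+m-1})$. It reaches $m-1$ steps into the future and may reach much further into the past. For each key, the data base holds a count and a running mean. When $s_{t+m-1}$ arrives, the filter looks up ${\bf k}_t$ and outputs the stored mean as $\hat x_t$. If the key is new, it outputs $s_t$ clipped to $[-B,B]$ instead. It then includes $w_t$ in the mean stored under that key.

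For any bounded signal, stationary or not, the first $N$ outputs obey

$$E\sum_t(\hat x_t-x_t)^2\le E\min_G\sum_t\bigl(G({\bf k}_t)-x_t\bigr)^2+(4B^2+\tau^2)(1+\log N)\,EK. \tag{8}$$

Here $G$ ranges over all functions and $K$ is the number of distinct keys encountered. To see this, condition on $x$ and $v$, which fixes all keys. Consider one key, and relabel the signal values at its visits as $x_1,\dots,x_\nu$, with partial means $\bar x_i$. The first visit contributes at most $4B^2$. Visit $i\ge2$ contributes $(x_i-\bar x_{i-1})^2+\tau^2/(i-1)$ in expectation. The usual recursion for a sample variance gives

$$\sum_{i=2}^\nu(x_i-\bar x_{i-1})^2=\sum_{i=1}^\nu(x_i-\bar x_\nu)^2+\sum_{i=2}^\nu\frac{(x_i-\bar x_{i-1})^2}{i}.$$

The first sum on the right is the error of the best value of $G$ for this key. The second is at most $4B^2\log\nu$. Summation over the keys yields (8).

To obtain (I), restart the filter at the times $2^j$, $j\ge1$, with $n=\max(m,\lceil\sqrt j\,\rceil)$, $\epsilon=a=1/j$ and $\Lambda=j$. The fewer than $n$ samples whose keys would cross a boundary of the epoch are passed on unchanged. There are at most $(2j^2+1)^n=e^{o(j)}$ keys. The last term in (8) is therefore $o(2^j)$, and so is the error of the unfiltered samples.

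Given $\eta>0$, martingale convergence provides an $n_0$ for which $G_0=E(x_0\mid s_{m-n_0},\dots,s_{m-1})$ has mean squared error below $\sigma^2e_{m-1}+\eta$. By Bayes' formula, $G_0$ is continuous and bounded by $B$. For large $j$ we may evaluate it on $\tilde v$ instead of $s$ and use it as $G$ in (8). Since $\tilde v_t-s_t\to0$ in probability as $j\to\infty$, its error is eventually below $\sigma^2e_{m-1}+2\eta$. Summing over complete and incomplete epochs gives the upper bound in (3). The lower bound holds for every filter.

Each key is an integer of $O(\log N)$ bits, is updated by a shift, and addresses a table directly. After a finite start-up the table is smaller than an epoch is long, so the next table can be cleared in the background. A sample thus costs one random number, one table access and a fixed number of arithmetic operations. There is no neighbour search and no eigenvalue problem. This completes the proof of (I).

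The proof of (II) needs some facts about Gaussian noise. Let $x_1,\dots,x_n$ be observed at individual levels $\theta_j$, that is, $y_j=x_j+e^{-\theta_j/2}z_j$. Let $W$ be side information that is independent of this noise. Denote the mutual information $I(x;y\mid W)$ by $I(\theta)$, and define

$$C_{jk}=e^{(\theta_j+\theta_k)/2}\,\mathrm{Cov}(x_j,x_k\mid y,W),\qquad c_j=EC_{jj}\in[0,1].$$

The known formulas for the gradient and the Hessian of the mutual information [15] read, in these variables,

$$\frac{\partial I}{\partial\theta_j}=\frac{c_j}2,\qquad\frac{\partial c_j}{\partial\theta_k}=\delta_{jk}c_j-EC_{jk}^2. \tag{9}$$

Raising a level or adding side information cannot increase any unnormalised error, since the old data can be simulated from the new.

Suppose all levels equal $r$. Conditioning on the rounded signal and using the capacity bound for a Gaussian channel gives, for every $a$,

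$$I\le H([x_1^n]_a\mid W)+\tfrac12na^2e^r. \tag{10}$$

For $a=e^{-r/2}$ we also have $I\ge H([x_1^n]_a\mid W)-\mathrm{const}\cdot n$. Indeed, the grid indices of $x_j$ and $y_j$ then differ by an integer with bounded second moment, and hence bounded entropy. Now take levels $r+\theta_j$ with fixed offsets $\theta_j$, and let $W$ not depend on $r$. By (9),

$$\Bigl\langle\sum_jc_j\Bigr\rangle_R=\frac2R\,\bigl[I(R+\theta)-I(\theta)\bigr]. \tag{11}$$

As $R\to\infty$, this has the same upper and lower limits as $H([x_1^n]_a\mid W)/\log(1/a)$ has for $a\to0$. This is the relation between error and dimension of Ref. [9].

For a stationary signal observed at one level, the chain rule shows that $I(x_1^n;s_1^n\mid s_t,\,t\le0)$ is $n$ times the information rate $\lim_l I(x_1^l;s_1^l)/l$. Applying (10) without $W$, first letting the length grow and then letting $a\to0$, we obtain

$$I(x_1^n;s_1^n\mid s_t,\ t\le0)\le nh. \tag{12}$$

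There is an obstacle to combining (11) with (12). The dimension appears when the noise vanishes in a fixed window, while the entropy appears when the window grows at fixed noise. We therefore let the level jump in time, an idea also used in Ref. [11]. Fix $S>0$ and a multiple $n$ of $m$. For $0\le p\le S$ and $u\le0$, observe

- all $x_t$ with $t\le0$ at level $r$, and call these data $W$;
- $x_1,\dots,x_{n-m}$ at level $r+p$;
- the last block $x_{n-m+1},\dots,x_n$ at level $r+p+u$.

Let $C$ be the $n\times n$ matrix defined above and $P$ the projection onto the last block. Put

$$d=E\,\mathrm{tr}\,C,\qquad\varphi=E\,\mathrm{tr}\,PC.$$

Discarding $W$ can only increase $d$. By (11), $\langle d\rangle_R$ is then at most $2/R$ times the information carried by $n$ samples at level $R+S$. Thus, for all $n$ and $S$,

$$\limsup_{R\to\infty}\ \sup_{p,u}\ \langle d\rangle_R\le D. \tag{13}$$

This is the only property of $D$ that we shall use. Fix $\Delta>D$ and take $R$ so large that $\langle d\rangle_R\le\Delta$ for all $p$ and $u$.

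Summing (9) over the appropriate indices gives

$$E\,\mathrm{tr}(PCPC)=\varphi-\partial_u\varphi,\qquad E\,\mathrm{tr}(PC^2)=\varphi-\partial_p\varphi,\qquad E\,\mathrm{tr}\,C^2=d-\partial_pd. \tag{14}$$

Let a bar denote the uniform average over $r\in[0,R]$ and $p\in[0,S]$, and write $f(u)=\bar\varphi$. The derivatives with respect to $p$ integrate to boundary terms. Since $0\le\varphi\le m$ and $0\le\langle d\rangle_R\le\Delta$,

$$\overline{E\,\mathrm{tr}(PC^2)}\ge f-\frac mS,\qquad\overline{E\,\mathrm{tr}\,C^2}\le\Delta_1:=\Delta\Bigl(1+\frac1S\Bigr). \tag{15}$$

For large $S$, these are the properties that an orthogonal projection of rank $\Delta$ would have. They hold on average although there need not be any tangent space.

The central step is to write $\mathrm{tr}(PC^2)$ as the Frobenius scalar product of $C^{1/2}PC^{1/2}$ with $C$. The squared norm of the first matrix is $\mathrm{tr}(PCPC)$. The Cauchy–Schwarz inequality, applied together with the expectation and the average, gives

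$$\Bigl(\overline{E\,\mathrm{tr}(PC^2)}\Bigr)^2\le\overline{E\,\mathrm{tr}(PCPC)}\;\cdot\;\overline{E\,\mathrm{tr}\,C^2}. \tag{16}$$

Villani's proof of the concavity of entropy power [16] uses a similar step, but pairs with the identity matrix and so produces the dimension of the ambient space. Pairing with $C$ itself produces the fractal dimension.

By (15), the left-hand side of (16) is at least $f^2-2mf/S$. By (14) and (15), the right-hand side is at most $(f-f')\Delta_1$. With $\Delta_2=\Delta_1+2m/S$ we arrive at the logistic inequality

$$f'\le f\,(\Delta_2-f)/\Delta_1. \tag{17}$$

It says that $(\Delta_2-f(u))\exp\bigl(\Delta_1^{-1}\int_{-\infty}^uf\bigr)$ is non-decreasing in $u$. Because the signal is bounded, $f$ vanishes exponentially as $u\to-\infty$, so this expression starts from $\Delta_2$. By (9), $\int_{-\infty}^0f\,du=2\bar J$, where $J$ is the information that the last block adds to all earlier data when $u=0$. Hence

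$$f(0)\le\Delta_2\bigl(1-e^{-2\bar J/\Delta_1}\bigr). \tag{18}$$

If $h=\infty$, we only need $f(0)\le\Delta_2$. Otherwise we must bound $\bar J$. Set $u=0$ and cut the window into $n/m$ blocks. The information added by a block is the conditional differential entropy of its observations, given all earlier data, minus the entropy of its noise. A later block has a longer stretch of its past observed at the higher level $r+p$. By stationarity it therefore adds no more information than an earlier block. It follows from (9) and (12) that

$$J\le\frac mn\,I(x_1^n;y_1^n\mid W)\le\frac mn\Bigl[nh+\frac12\int_0^pd(r,p',0)\,dp'\Bigr],$$

and so

$$\bar J\le mh+\frac{mS\Delta}{2n}. \tag{19}$$

Finally, raising the level of $W$ to $r+p$ shows that $\varphi\ge\sum_{L<m}e_L(r+p)$ at $u=0$. A shift of the range of $r$ by $p\le S$ changes the average of each $e_L$ by at most $S/R$. Together with (18) and (19), this gives

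$$\Bigl\langle\sum_{L<m}e_L\Bigr\rangle_R\le\Delta_2\Bigl[1-\exp\Bigl(-\frac{2mh+mS\Delta/n}{\Delta_1}\Bigr)\Bigr]+\frac{mS}R. \tag{20}$$

Let $R\to\infty$, then $n\to\infty$, then $S\to\infty$, and last $\Delta\downarrow D$. This proves (4). Inequality (5) follows because $e_{m-1}$ is the smallest term of the sum.

The classical entropy bound is recovered by taking $n=m=1$ and $p=0$, with no averaging. Then $EC^2\ge\varphi^2$ gives $\partial_u\varphi\le\varphi(1-\varphi)$, and the same integration yields

$$e_L(r)\le e_0(r)\le1-e^{-2h} \tag{21}$$

at every level. This is Stam's inequality [10] applied to a sample given its past.

Our first example shows that (5) cannot be improved. Given $0<D<m$ and $0<h<\infty$, set

$$M=\lfloor D\rfloor+1\le m,\qquad\gamma=D/M<1,\qquad\lambda=e^{mh/D}.$$

Choose an integer $\ell$ so large that $b=\lceil\lambda^\ell\rceil-1$ satisfies $\log b\ge\gamma\ell\log\lambda$. For $i$ divisible by $\ell$, let the $\omega_i$ be independent digits from $\{0,\dots,b-1\}$ with a common distribution of entropy $\gamma\ell\log\lambda$. For all other $i$, let $\omega_i=0$. Define

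$$U_i=\sum_{l\ge0}\lambda^{-l}\omega_{i+l},\qquad\text{so that}\qquad U_{i+1}=\lambda(U_i-\omega_i). \tag{22}$$

Since $(b-1)/(\lambda^\ell-1)<1$, the values of $U_0$ belonging to different leading digits are separated by gaps. Thus (22) is a Lipschitz dynamics on a Cantor set, with a clock of period $\ell$. Each $U_i$ has a self-similar distribution of dimension $\gamma$, and the entropy per step is $\gamma\log\lambda$.

Take $M$ independent copies $U^{(j)}$. Put $x_{im+j}=U^{(j)}_i$ for $1\le j\le M$, and $x_{im+j}=0$ for $M<j\le m$. Shift the time origin uniformly over the period $m\ell$ to make the signal stationary. Its dimension is $M\gamma=D$ and its entropy is $(M/m)\gamma\log\lambda=h$.

A filter with delay $m-1$ must estimate $U_i^{(j)}$ before it sees $U_{i+1}^{(j)}$. We can only help it by revealing the time origin, the other copies, and all digits of this copy before $\omega_i$. Apart from the time origin, these are independent of $U_i$. They express each $U_{i-l}$ as $\lambda^{-l}U_i$ plus a known number. The remaining data are then equivalent to a single observation of $U_i$ with noise variance $\sigma^2(1-\lambda^{-2})$. By (11), the error in units of $\sigma^2$ has the limiting average $\gamma(1-\lambda^{-2})$. A fraction $M/m$ of the samples is of this kind, so

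$$\liminf_{R\to\infty}\,\langle e_{m-1}\rangle_R\ge\frac Mm\,\gamma\,(1-\lambda^{-2})=\frac Dm\bigl(1-e^{-2mh/D}\bigr).$$

This completes the proof of (II). The lower bound applies even to filters that know the dynamics. Letting $D\uparrow m$ in the example and using (21) also settles the case $D\ge m$. For all $D,h>0$, the worst case over signals of dimension at most $D$ and entropy at most $h$ is exactly

$$q\,(1-e^{-2h/q}),\qquad q=\min(D/m,1).$$

The average over noise levels cannot be omitted. Take $x_t=U_t$ with $\ell=1$, fair binary digits and $\lambda>2$, so that $D=\log2/\log\lambda$ can be made arbitrarily small. At $\sigma=\lambda^{-j}$, reveal all digits except $\omega_j$. This digit contributes $\sigma\omega_j$ to $x_0$, and the data up to time zero measure it with a signal-to-noise ratio of at most $4/3$. At these noise levels, $e_0$ therefore exceeds a positive constant that does not depend on $\lambda$ or $j$.

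As a second application we turn to the smooth systems of (III). For linear systems, the Kalman error covariance is known to collapse onto the unstable and neutral directions [17]. Result (III) is a nonlinear counterpart that allows for fractal measures.

We use the following facts from smooth ergodic theory. There is a measurable partition into pieces $V$ of stable manifolds, together with $\alpha>0$ and an almost surely finite $\kappa(V)$, such that [18]

$$\mathrm{dist}(F^t\xi,F^t\xi')\le\kappa(V)\,e^{-\alpha t}\,\mathrm{dist}(\xi,\xi'),\qquad\xi,\xi'\in V,\quad t\ge0. \tag{23}$$

The conditional measures on these pieces have an almost surely constant pointwise dimension $D_s$ [19]. The same statements hold for $F^{-1}$, with unstable pieces and dimension $D_u$. The measure $\mu$ has pointwise dimension $D_u+D_s$ almost everywhere [20]. An almost surely constant pointwise dimension equals the information dimension [21], and it is preserved by our delay map in any window of at least $k$ samples.

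Let $V$ be the stable piece containing the state at time $t_0$. Suppose the data include $x_{t_0},\dots,x_{t_0+k-1}$ at level $r$. Then, with a constant $A$ depending only on $F$, $g$ and the delay map,

$$E\bigl[\mathrm{Var}(x_{t_0+t}\mid V,\text{data})\bigm|V\bigr]\le A\,\kappa(V)^2e^{-2\alpha t}e^{-r}. \tag{24}$$

To prove this, keep only those $k$ observations and draw two independent states from the posterior distribution. Their delay vectors have mean squared distance at most $2ke^{-r}$. The Lipschitz inverse gives a bound of the same order for the states, and (23) propagates it to time $t_0+t$. A variance is half the mean squared difference of two independent draws, which gives (24). The same argument applies backwards in time to unstable pieces.

We now verify (13) with $D_u$ in place of $D$. Keep only the last $T\ge k$ samples of $W$, which can only increase $d$, and regard all $T+n$ samples as one window. Then

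$$d\le\sum_{j=1-T}^nc_j-\sum_{j=1-T}^0c_j. \tag{25}$$

As in the derivation of (13), the average of the first sum is at most $D_u+D_s+o(1)$ for $R\to\infty$, uniformly in $p$ and $u$.

The second sum can only decrease if we reveal the stable piece $V$ at time $1-T$ and raise the levels of $x_1,\dots,x_n$ to $r+S$. Call the resulting errors $c_j^V$. They do not depend on $p$ or $u$. By (11) and Fatou's lemma, their sum over all $T+n$ samples has a limiting average of at least $D_s$. By (24), the last $n$ of them contribute at most

$$\beta_T=n\,E\min\bigl(1,\ A\kappa^2e^{S-2\alpha T}\bigr).$$

The second sum in (25) therefore has a limiting average of at least $D_s-\beta_T$, and the left-hand side of (13) is at most $D_u+\beta_T$. Dominated convergence gives $\beta_T\to0$ as $T\to\infty$. Hence (4) and (5) hold with $D_u$, and both limits in (6) are at most $D_u$.

For the reverse inequality, let $V$ be the unstable piece containing the state at time zero. Observe $x_{1-T},\dots,x_0$ at level $r$, where $T\ge\max(k,m)$. For a fixed value of $V$, let $I_T(r)$ be the information in these data and $b_L$ the normalised error for $x_{-L}$. The backward forms of (23) and (24) give a constant $A'$, independent of $T$ and $r$, such that

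$$2I_T(0)\le\sum_{L\ge0}\mathrm{Var}(x_{-L}\mid V)\le A'\kappa^2,\qquad\sum_{m\le L<T}b_L\le A'\kappa^2e^{-2\alpha m}.$$

Since $I_T\ge I_k$, Eq. (11) yields

$$\Bigl\langle\sum_{L<m}b_L\Bigr\rangle_R\ge\frac{2I_k(R)}R-A'\kappa^2\Bigl(\frac1R+e^{-2\alpha m}\Bigr).$$

Integrate this over the pieces with $\kappa\le\kappa_0$ and let $T\to\infty$. The expectation of $b_L$ over all pieces tends to the error given $V$ and the whole past, which is at most $e_L$. For almost every piece, $2I_k(R)/R\to D_u$. Fatou's lemma therefore gives

$$\liminf_{R\to\infty}\Bigl\langle\sum_{L<m}e_L\Bigr\rangle_R\ge\mu(\kappa\le\kappa_0)\,D_u-A'\kappa_0^2e^{-2\alpha m}.$$

Letting $m\to\infty$ and then $\kappa_0\to\infty$ proves (6), and with it (III).

For a Sinai–Ruelle–Bowen measure, $D_u$ is the number of positive Lyapunov exponents and $h$ is their sum [19]. The area under the curve of error against delay then counts the unstable directions, however large the dimension of the attractor is. Furthermore, $me_{m-1}\le2\sum_{\lfloor m/2\rfloor\le L<m}e_L$. By (6), the averaged error of our filter on any system covered by (III) thus decays faster than $1/m$ as the delay grows.

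Table 1 compares the bounds. For $0<D<m$ and $0<h<\infty$, line d is strictly below lines b and c, although it is never less than $1-1/e$ times the smaller of them. By (II), no further gain is possible from $D$ and $h$ alone. Line e no longer involves the stable directions at all.

| | Method or bound | Remaining noise fraction | Example |
|---|---|---|---|
| a) | ideal orthogonal projection of one window | $Q/m$ | 0.133 |
| b) | dimension alone [9] | $D/m$ | 0.100 |
| c) | entropy alone [10] | $1-e^{-2h}$ | 0.095 |
| d) | this work, any stationary signal | $(D/m)(1-e^{-2mh/D})$ | 0.063 |
| e) | this work, smooth hyperbolic dynamics | $(D_u/m)(1-e^{-2mh/D_u})$ | 0.052 |

*Table 1. Noise fractions at delay $m-1$. The last column evaluates the formulas for $m=15$, $Q=2$, $D=1.5$, $D_u=1$ and $h=0.05$. These are not measured values.*

To summarise, real time noise reduction with a given delay can be made optimal on long stationary records at constant cost per sample. On such records the filter described here is at least as accurate as any other with the same delay, including the projective filter of Ref. [1]. Its error obeys a law in dimension and entropy that no filter can improve, and for smooth hyperbolic systems it obeys an exact sum rule. The guarantees require white Gaussian noise of known variance, and (4)–(6) concern an average over weak noise levels. The number of keys in (8) can grow exponentially with the window length, so learning may be slow. We have made no numerical tests and claim no advantage over local projections on short recordings.
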